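\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\KID}{\mathcal{K}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}
\title{Gluing Vacuum Initial Data with No Constant Mean Curvature Slices,\\ in Every Topology of Dimension at Least Four}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove a localized gluing theorem for vacuum initial data with zero cosmological constant, in all space dimensions $n\ge4$. Inside any region without Killing initial data one can change the data, \emph{keeping the same manifold}, so that every spacelike Cauchy surface of the development has mean curvature of both signs. The change is arbitrarily small in Sobolev norms below the scaling threshold, and the conclusion is \emph{stable} under perturbation. It follows that every closed manifold of dimension at least four, including the sphere and the torus, carries an open set of vacuum data whose developments have no constant mean curvature Cauchy surface. We also obtain asymptotically flat vacuum data on $\R^n$ whose development has no maximal Cauchy surface.
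\end{abstract}

\section{Introduction}

To put a solution of Maxwell's equations in Coulomb gauge one solves a linear elliptic equation. The nearest gravitational counterpart is the choice of a Cauchy surface of constant mean curvature (CMC). On such a surface the conformal method decouples the constraint equations, and much of what is known about their solutions depends on this. The equation for the surface is nonlinear, however, and it need not have a solution.

The known vacuum counterexamples come from topology. A maximal slice has non-negative scalar curvature, which many manifolds do not allow \cite{SY79,GL}. Brill \cite{Brill}, Witt \cite{Witt} and Isenberg, Mazzeo and Pollack \cite{IMP2} used this to find asymptotically flat space-times without maximal slices, first with dust and then in vacuum. In the spatially compact case Bartnik \cite{Bartnik88} found a dust solution on $T^3\#T^3$ with no CMC Cauchy surface. Chru\'sciel, Isenberg and Pollack \cite{CIP,IDE} proved that connected sums of vacuum data can be formed by a local modification wherever there are no Killing initial data. Completing a scheme of Eardley and Witt, they applied their construction to obtain a vacuum example on $T^3\#T^3$. Ling and Ohanyan generalized the dust example in \cite{LO1}. In \cite{LO2} they extended the vacuum example to $M\#M$, for closed oriented three-manifolds $M$ with an irreducible non-spherical prime factor. These spatially compact vacuum examples have a time-reversing symmetry, which turns any CMC slice into a maximal one, and a spatial topology which forbids the latter. See \cite{DH} for a survey. We know of no earlier Ricci-flat example whose Cauchy surface is a sphere or a torus.

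Here we show that in space dimensions $n\ge4$ neither the symmetry nor the topology is needed. Our gluing theorem has the same local hypothesis as that of \cite{CIP}, and we obtain the following. 1) The CMC slices of a vacuum solution can all be destroyed by a localized change of the data which does not alter the manifold. 2) Every $n$-manifold carries complete vacuum data with no CMC slice, and the property is stable. 3) There are asymptotically flat vacuum data on $\R^n$ with no maximal slice. 4) Every closed $n$-manifold carries expanding CMC vacuum data whose development never reaches a maximal slice.

The idea is to place the scalar curvature obstruction in a knotted subdomain of a ball. Two facts make this work. The boundary of the subdomain can be made untrapped by means of a thin black-string neck. Moreover, a differential inequality of Jang type on the initial data forces every Cauchy surface of non-positive mean curvature to pass to the future of the subdomain, whatever the rest of the space-time looks like. No control of the long-time evolution is required.

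\section{Main results}

Manifolds and tensor fields are smooth, and manifolds are connected unless we say otherwise. A vacuum initial data set $(M^n,\gamma,K)$ is a solution of
\begin{equation}\label{constraints}
R(\gamma)=|K|^2-(\tr K)^2,\qquad \dv K=d\tr K .
\end{equation}
By a \emph{slice} we mean a smooth spacelike Cauchy surface of its maximal globally hyperbolic development $(\mathcal M,g)$ \cite{CBG}. We write $D$ for the connection of a spacelike hypersurface and $\nabla$ for that of $g$. Second fundamental forms are defined by $K(X,X')=g(\nabla_X\nu,X')$, with $\nu$ the future unit normal. The mean curvature $H$ is thus positive where a slice expands.

The Killing initial data (KIDs) on an open set $U$ are the pairs $(N,Y)$, a function and a vector field, in the kernel of the formal adjoint of the linearization of \eqref{constraints}. We denote this kernel by $\KID(U)$. For connected $U$ it is finite dimensional, and a KID vanishing on an open subset is zero. Every KID satisfies
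\begin{equation}\label{kid}
D_{(i}Y_{j)}=-NK_{ij},
\end{equation}
and if $K=0$ it also satisfies $D_iD_jN=NR_{ij}$; see \cite{BCS}.

We call a vacuum data set \emph{indefinite} if every slice has a point where $H>0$ and a point where $H<0$. In particular there is then no CMC slice. We call it \emph{stably indefinite} if it has a compact domain $Q$ with the following property: every vacuum data set, on any manifold, which contains a copy of $Q$ with sufficiently $C^1\times C^0$-close data is indefinite.

Our main result is the following.

\begin{theorem}\label{T1}
Let $(M,\gamma,K)$ be a vacuum initial data set of dimension $n\ge4$. Let $U\subset M$ be a connected open set, with compact closure and smooth boundary, such that
\begin{equation}\label{nokids}
\KID(U)=\{0\}.
\end{equation}
Then for every $p\in U$ there is a family $(\gamma_\epsilon,K_\epsilon)$, $0<\epsilon<\epsilon_0$, of vacuum data on the same manifold $M$ such that:
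\begin{enumerate}
\item[(i)] $(\gamma_\epsilon,K_\epsilon)=(\gamma,K)$ outside $U$;
\item[(ii)] as $\epsilon\to0$ the data converge to $(\gamma,K)$, smoothly on compact subsets of $M\setminus\{p\}$, and in $W^{j,q}(U)\times W^{j-1,q}(U)$ for every integer $j\ge1$ and every $q\ge1$ with $jq<n$;
\item[(iii)] each $(M,\gamma_\epsilon,K_\epsilon)$ is stably indefinite.
\end{enumerate}
\end{theorem}

The convergence holds, for example, in $H^1\times L^2$ for all $n\ge4$ and in $H^2\times H^1$ for $n\ge5$. It cannot in general be smooth across $p$, because a compact slice of non-zero constant mean curvature persists under small smooth perturbations. Nor can \eqref{nokids} simply be dropped, for the reason given in \cite{CIP}: a compactly supported vacuum modification of flat data on $\R^n$ has zero mass, and so still develops into Minkowski space-time.

The existence statements announced above require no hypothesis on the manifold.

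\begin{theorem}\label{T2}
Let $n\ge4$.
\begin{enumerate}
\item[(a)] Every $n$-manifold without boundary carries complete, stably indefinite vacuum data.
\item[(b)] There are stably indefinite, asymptotically flat vacuum data on $\R^n$ which are time symmetric and conformally flat outside a compact set.
\item[(c)] Every closed $n$-manifold carries vacuum data with $K=\gamma$ for which no slice has $H\le0$ everywhere. All sufficiently $C^1\times C^0$-close vacuum data also have no such slice.
\end{enumerate}
\end{theorem}

One form of the closed universe recollapse conjecture asserts that a maximal slice exists when the spatial topology admits positive scalar curvature; compare \cite{BGT,Rendall}. Part (c), applied to $S^n$, shows that its higher-dimensional vacuum analogue fails on an open set of data.

\section{The construction}

We first describe the structure to be glued in. For a compact domain $\Omega$ with smooth boundary, let $h$ be the mean curvature of $\partial\Omega$ with respect to the outward normal, so that $h>0$ for a Euclidean ball. For a function $f$ put $W=\sqrt{1+|Df|^2}$ and $V=Df/W$, and consider Jang's operator \cite{Jang,SY81}
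\begin{equation}\label{jang}
\mathcal J(f)=(\gamma^{ij}-V^iV^j)\Big(K_{ij}-\frac{D_iD_jf}{W}\Big)=\tr K-K(V,V)-\dv V .
\end{equation}

An \emph{expanding cell} in $(M,\gamma,K)$ is a triple $(A,\Omega,f)$. Here $A\subset M$ is open with compact closure, $\Omega\subset A$ is a compact connected domain with smooth non-empty boundary, and $f:A\to[0,\infty)$ is smooth, proper and zero near $\Omega$. We require that
\begin{enumerate}
\item[(C1)] $\Omega$ admits no Riemannian metric with $R\ge0$ and $h>0$;
\item[(C2)] $h>|\tr_{\partial\Omega}K|$ on $\partial\Omega$, for the given data;
\item[(C3)] $\mathcal J(f)>0$ on $A$.
\end{enumerate}
A \emph{contracting cell} is an expanding cell for $(\gamma,-K)$. A cell is \emph{stable} if (C2) and (C3) hold for all pairs in a $C^1\times C^0$ neighborhood of the data on $\bar A$. These notions are invariant under the scaling $(\gamma,K,f)\mapsto(c^2\gamma,cK,cf)$, $c>0$.

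In the next section we prove that an expanding cell excludes slices with $H\le0$. Here we build data which contain cells of both kinds. We use three published results, valid for $n\ge3$.

\begin{enumerate}
\item[(G1)] \cite[Theorems 2.1 and 7.4]{BCS} Any Riemannian metric has an arbitrarily $C^2$-small perturbation, supported near a given point, for which some ball has no non-zero conformal Killing field on any of its open subsets. We call such a ball \emph{asymmetric}. The property is conformally invariant.

\item[(G2)] \cite[Theorem 1]{CIP}, \cite{IDE} Let $U_1,U_2$ be relatively compact, smoothly bounded open sets in two vacuum data sets, with $\KID(U_a)=\{0\}$. Let $p_a\in U_a$ and $\epsilon>0$. Then the connected sum at $p_1,p_2$ carries vacuum data which equal the original data outside $U_1\cup U_2$, and are $\epsilon$-close to them in $C^1\times C^1$ outside $B(p_1,\epsilon)\cup B(p_2,\epsilon)$.

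\item[(G3)] \cite[Theorems 1.1, 1.2 and Remark 1.3]{Hintz} Let $(M,\gamma,K)$, $U$ and $p$ be as in Theorem~\ref{T1}, and let $x$ be normal coordinates at $p$. Let $(\hat\gamma,\hat K)$ be asymptotically flat vacuum data on $\R^n$ which are polyhomogeneous at infinity. Then for small $\epsilon$ there are vacuum data $(\gamma_\epsilon,K_\epsilon)$ on $M$ which equal $(\gamma,K)$ outside $U$ and converge to $(\gamma,K)$ smoothly away from $p$. They satisfy
\begin{equation}\label{blowup}
\big((\gamma_\epsilon)_{ij}(\epsilon\hat x),\ \epsilon(K_\epsilon)_{ij}(\epsilon\hat x)\big)\longrightarrow\big(\hat\gamma_{ij}(\hat x),\hat K_{ij}(\hat x)\big)\quad\text{in }C^\infty_{\rm loc}(\R^n).
\end{equation}
With $\varrho=(\epsilon^2+|x|^2)^{1/2}$, the pair $(\gamma_\epsilon,\varrho K_\epsilon)$ is bounded and conormal. Thus, near $p$ and for every $l\ge 0$,
\begin{equation}\label{conormal}
|\partial_x^l\gamma_\epsilon|+\varrho\,|\partial_x^lK_\epsilon|\le C_l\,\varrho^{-l}.
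\end{equation}
\end{enumerate}

The first step is topological, and it is the reason for the restriction $n\ge4$.

\begin{lemma}\label{L1}
For $n\ge4$ there is a compact connected domain $\Omega\subset\R^n$, with boundary $S^2\times T^{n-3}$, which satisfies \textup{(C1)}.
\end{lemma}

\begin{proof}
The $k$-twist spin of a knot in $S^3$ is a smooth two-sphere in the standard $S^4$. Let $E$ be its exterior, so that $\partial E=S^2\times S^1$. Zeeman \cite{Zeeman} proved that for $k\ge1$ the manifold $E$ is a bundle over $S^1$ with structure group $\mathbb Z_k$. The fibre is $P$ minus an open ball, where $P$ is the $k$-fold cyclic cover of $S^3$ branched over the knot. We take the figure-eight knot and $k=3$. Then $P$ is the flat Hantzsche--Wendt manifold \cite{Zimmermann}, which is finitely covered by $T^3$. Hence $E$ is finitely covered by $P_0\times S^1$, where $P_0$ is $T^3$ with finitely many disjoint balls removed.

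Since $E$ misses a point of $S^4$, it lies in $\R^4$. The torus $T^{n-4}$ embeds in $\R^n$ with trivial normal bundle, so $\Omega=E\times T^{n-4}$ embeds in $\R^n$.

Suppose that $\Omega$ has a metric with $R\ge0$ and $h>0$. Solve $\Delta w=-1$ with $w=0$ on $\partial\Omega$, and multiply the metric by $(1+\delta w)^{4/(n-2)}$. For small $\delta>0$ this gives $R>0$ and $h>0$. Lift the new metric to $P_0\times T^{n-3}$. By \cite[Theorem 5.7]{GL} the double of this manifold has a metric of positive scalar curvature. The double is $P_1\times T^{n-3}$, where $P_1$ is a closed orientable three-manifold with a $T^3$ summand. It is therefore spin and has a map of degree one to $T^n$. No such manifold has positive scalar curvature \cite{GL}.
\end{proof}

By means of a chart we may regard $\Omega$ as a domain in any $n$-manifold. We next make its boundary untrapped. Pairs with $K=\pm\gamma$ solve \eqref{constraints} exactly when $R(\gamma)=-n(n-1)$, and for them (C2) reads $h>n-1$. The following lemma uses a connected sum along a submanifold of codimension three. Such sums were studied for constant scalar curvature metrics and for CMC data by Mazzieri \cite{Mazzieri}. We give a direct proof of what we need.

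\begin{lemma}\label{L2}
Let $Z$ be a closed $n$-manifold, and let $\Omega\subset Z$ be a compact connected domain with boundary $S^2\times T^{n-3}$. Then $Z$ has a metric $\gamma$ with $R(\gamma)=-n(n-1)$ and $h>n-1$ on $\partial\Omega$, for which $Z\setminus\Omega$ contains two asymmetric balls $U_1,U_2$ with disjoint closures.
\end{lemma}

\begin{proof}
Attach a tube $B^3\times T^{n-3}$ to each of $\Omega$ and $Z\setminus\operatorname{int}\Omega$, using the same identification of the boundary. This gives closed connected manifolds $X_1$ and $X_2$. Choose metrics $g_a$ on $X_a$ which on the tubes are the product of the Euclidean unit ball with a fixed flat torus. Let $r$ be the radial coordinate of $B^3$.

Outside its tube we may prescribe $g_2$ freely on three disjoint balls. By (G1) we make two of them, $U_1$ and $U_2$, asymmetric. In the third we arrange that there is a compactly supported $\psi$ with
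\begin{equation}\label{psi}
\int\psi^2=1,\qquad\int\psi L\psi=-\mu<0,\qquad L=-\tfrac{4(n-1)}{n-2}\Delta+R .
\end{equation}
For instance, $ds^2+e^{2s}dx^2+e^{-2s}dy^2+|dz|^2$ on $\R^3\times\R^{n-3}$ has $R=-2$ and the Euclidean volume form. A product of cutoffs, of large width $\ell$ in $s$ and of width much larger than $e^\ell$ in the other variables, satisfies \eqref{psi} after normalization.

Let $\zeta(r)\ge0$ be a cutoff equal to $1$ for $r\le1/3$ and to $0$ for $r\ge2/3$. For small $m>0$ remove $\{r<m\}$ from both tubes, and multiply the metric of the $B^3$ factor by $(1+\zeta m/r)^4$. For $r\le1/3$ this factor is now the spatial Schwarzschild metric, which is scalar flat and invariant under $r\mapsto m^2/r$. The two pieces therefore join smoothly along $r=m$. The resulting manifold is $Z$ with a collar inserted along $\partial\Omega$. Its metric $g^{(m)}$ has scalar curvature bounded independently of $m$, and converges smoothly to $g_2$ on compact subsets of $X_2\setminus\{r=0\}$.

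By \eqref{psi} the conformal class of $g^{(m)}$ is Yamabe negative. Hence there is $\phi_m>0$ with
\begin{equation}\label{yamabe}
L\phi_m=-n(n-1)\phi_m^{(n+2)/(n-2)} .
\end{equation}
Evaluating \eqref{yamabe} at a maximum bounds $\phi_m$ from above, uniformly in $m$. The operator $L+n(n-1)\phi_m^{4/(n-2)}$ annihilates a positive function, so it is non-negative. Testing it on $\psi$ gives
\[
n(n-1)\max_{\operatorname{supp}\psi}\phi_m^{4/(n-2)}\ge\mu .
\]
By elliptic estimates, along a sequence $m\to0$ the $\phi_m$ converge in $C^2_{\rm loc}(X_2\setminus\{r=0\})$. The limit $\phi$ is a bounded, non-negative, non-zero solution of \eqref{yamabe} for $g_2$.

The set $\{r=0\}$ has codimension three. Hence cutoffs which pass from $0$ to $1$ on $\delta\le r\le2\delta$ can be chosen with gradient and Laplacian of size $O(\delta)$ in $L^1$. It follows that $\phi$ is a distributional solution on all of $X_2$. By elliptic regularity and the strong maximum principle, $\phi$ is smooth and positive on $X_2$.

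In the metric $\phi^{4/(n-2)}g_2$, the mean curvature of $\{r=r_1\}$ in the direction of increasing $r$ is
\[
\phi^{-2/(n-2)}\Big(\frac2{r_1}+\frac{2(n-1)}{n-2}\,\partial_r\log\phi\Big).
\]
Fix $r_1$ so small that this exceeds $n-1$. The same inequality then holds for $\gamma=\phi_m^{4/(n-2)}g^{(m)}$, for a sufficiently small $m<r_1$ in our sequence. Consider the domain formed by $X_1\setminus\{r<m\}$ and the part $\{m\le r\le r_1\}$ of $X_2$. It is $\Omega$ with a collar attached, and its outward normal points towards increasing $r$. A diffeomorphism to $Z$ carries it onto $\Omega$, which proves the lemma.
\end{proof}

For $K=\pm\gamma$, equation \eqref{kid} says that $Y$ is a conformal Killing field and that $Y$ determines $N$. Hence $\KID(U_a)=\{0\}$, and the data of Lemma~\ref{L2} can be glued at points of $U_1$ and $U_2$. The function $f$ serves to shield $\Omega$ from whatever is attached there.

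\begin{lemma}\label{L3}
Let $\Omega$ be as in Lemma~\ref{L1} and $(Z,\gamma)$ as in Lemma~\ref{L2}, and let $p_a\in U_a$. For small $r_0>0$ the data $(Z,\gamma,\gamma)$ contain a stable expanding cell $(A,\Omega,f)$ with
\[
A=Z\setminus\big(\bar B(p_1,r_0)\cup\bar B(p_2,r_0)\big).
\]
\end{lemma}

\begin{proof}
Now let $r$ be the distance to $\{p_1,p_2\}$. Choose $\rho$ below the injectivity radius, so small that the balls $\bar B(p_a,\rho)$ are disjoint and miss $\Omega$, and that $\Delta r\ge1/r$ on them. Let $0\le\chi(r)\le1$ equal $1$ for $r\le\rho/2$ and $0$ for $r\ge3\rho/4$. For $r_0<\rho/2$ put
\[
w(r)=\chi(r)\,\frac{2r_0r}{r^2+r_0^2},\qquad f(r)=\int_r^\rho\frac{w}{\sqrt{1-w^2}}\,dr',
\]
and extend both by zero outside the balls. Near $r_0$ the integrand is $2r_0r'/(r'^2-r_0^2)$. Thus $f\to\infty$ as $r\downarrow r_0$, and $f$ is proper on $A$.

We have $V=-wDr$. Since $r^2/(r^2+r_0^2)$ is increasing,
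\[
\mathcal J(f)=n-w^2+w'+w\Delta r\ \ge\ n-1+\frac{(rw)'}{r}\ \ge\ n-1-\frac{4r_0}{\rho}\sup|\chi'| .
\]
For small $r_0$ this is at least $1$.

For another metric $\gamma'$, with gradient $D'$, the same function $f$ gives
\[
V'=-\frac{w\,D'r}{\sqrt{1-w^2+w^2|dr|^2_{\gamma'}}} .
\]
This vector field is smooth on the compact set $\bar A$, and it depends continuously on $\gamma'$ in $C^1(\bar A)$. By the second formula in \eqref{jang}, (C3) persists under small $C^1\times C^0$ perturbations of the data on $\bar A$. So does the strict inequality (C2).
\end{proof}

\begin{proposition}\label{P1}
For $n\ge4$ there are asymptotically flat vacuum data $(\hat\gamma,\hat K)$ on $\R^n$ which contain a stable expanding cell and a stable contracting cell. Outside a compact set they are time symmetric, conformally flat and polyhomogeneous.
\end{proposition}

\begin{proof}
We first need an asymptotically flat end to which (G2) applies. By (G1), a small compactly supported perturbation $g_0$ of the Euclidean metric has an asymmetric ball $U_0$. Since its scalar curvature is small, there is a positive solution of $L\phi=0$ tending to $1$ at infinity. Put $\gamma_0=\phi^{4/(n-2)}g_0$, so that $(\gamma_0,0)$ solves \eqref{constraints}. Near infinity $\phi$ is a Euclidean harmonic function. Its expansion in spherical harmonics shows that $\gamma_0$ is polyhomogeneous.

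Let $(N,Y)$ be a KID of $(\gamma_0,0)$ on $\R^n$. The Killing field $Y$ vanishes on $U_0$, hence everywhere. If $N\not\equiv0$, some component $G$ of $\{N\ne0\}$ meets $U_0$. As $N$ is harmonic, $G$ is unbounded. The metric $\gamma_0+N^2d\theta^2$ on $G\times\R$ is Ricci flat, hence real analytic \cite{DK}, and so is its totally geodesic slice $(G,\gamma_0)$. The Weyl tensor of $\gamma_0$ vanishes near infinity, and therefore on all of $G$. Then $G\cap U_0$ is locally conformally flat and has local conformal Killing fields, a contradiction. So $\KID(\R^n)=\{0\}$. The spaces of KIDs on an increasing sequence of coordinate balls are finite dimensional and decrease under restriction. They stabilize, and hence $\KID(B)=\{0\}$ for some large ball $B$.

Now apply Lemmas \ref{L1}--\ref{L3} with $Z=S^n$, and put $Z_\pm=(S^n,\gamma,\pm\gamma)$. Then $Z_+$ has a stable expanding cell and $Z_-$ a stable contracting cell, and the closures of the cells avoid $p_1$ and $p_2$. Use (G2) to join $Z_+$ to $Z_-$ at the two copies of $p_1$, within the two copies of $U_1$. The data on $U_2\subset Z_+$ are unchanged. We may therefore use (G2) again, within $U_2$ and $B$, to join the result at $p_2$ to $(\R^n,\gamma_0,0)$. If $\epsilon$ is small enough at each step, both cells survive and remain stable. Finally, $\R^n\#S^n\#S^n$ is diffeomorphic to $\R^n$ by a map which is the identity near infinity.
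\end{proof}

\section{Space-times with no CMC slices}

We now show that a cell restricts every slice of the development.

\begin{proposition}\label{P2}
If a vacuum initial data set contains an expanding cell, then every slice has a point where $H>0$.
\end{proposition}

\begin{proof}
Let $(A,\Omega,f)$ be an expanding cell in $(M,\gamma,K)$, and suppose that $\Sigma$ is a slice with $H_\Sigma\le0$. We shall show that $\Sigma$ passes to the future of $\Omega$. It then acts as a barrier for a maximal hypersurface spanning $\partial\Omega$, whose induced metric contradicts (C1).

\medskip\noindent\emph{Step 1: $\Sigma$ passes to the future of $\Omega$.}
For $x\in\mathcal M$ let $d(x)$ be the supremum of the lengths of future causal curves from $\Sigma$ to $x$, and let $d(x)=0$ if there are none. Since $\Sigma$ is a Cauchy surface, $d$ is finite and continuous, and where it is positive it is realized by a timelike geodesic. We claim that
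\begin{equation}\label{dlef}
d\le f\quad\text{on }A .
\end{equation}
The proof is a weighted form of the classical comparison of two Cauchy surfaces by a longest geodesic \cite{BF}.

Suppose that \eqref{dlef} fails. As $d$ is bounded on $\bar A$ and $f$ is proper, $d-f$ has a positive maximum at some $x_0\in A$. Let $c:[0,\ell]\to\mathcal M$ be a unit speed geodesic from $\Sigma$ to $x_0$ of length $\ell=d(x_0)>0$. Among timelike curves from $\Sigma$ to $A$, it maximizes
\[
\mathcal E=\text{length}-f(\text{end point}).
\]
The first variation shows that $c$ is normal to $\Sigma$, and that $-g(\dot c(\ell),X)=df(X)$ for all $X\in T_{x_0}M$. Thus $\dot c(\ell)=W\nu-Df$.

Given $X\in T_{x_0}M$, let $e$ be the parallel field along $c$ with $e(\ell)=X-df(X)\dot c(\ell)$. It is orthogonal to $\dot c$, and $g(e,e)=|X|^2+df(X)^2$. Vary $c$ with variation field $e(s)+(s/\ell)\,df(X)\dot c(s)$, letting the two end points move along geodesics of $\Sigma$ and of $M$. Their space-time accelerations are $K_\Sigma(e,e)\dot c(0)$ and $K(X,X)\nu$. The part of the variation field normal to $c$ is parallel, so the second variation formula gives
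\begin{equation}\label{second}
0\ge\mathcal E''=\int_0^\ell g\big(\mathrm{Riem}(e,\dot c)\dot c,e\big)\,ds-K_\Sigma(e,e)+WK(X,X)-D^2f(X,X).
\end{equation}
Let $X$ run through an orthonormal basis for $\gamma+df\otimes df$, whose inverse is $\gamma^{ij}-V^iV^j$. Then $e$ runs through an orthonormal basis of $\dot c^\perp$. Summing \eqref{second}, and using $\mathrm{Ric}(g)=0$ and \eqref{jang}, we obtain
\[
0\ge-H_\Sigma(c(0))+W\mathcal J(f)(x_0).
\]
The right-hand side is positive by (C3). This proves \eqref{dlef}.

By \cite{BS} we may write $\mathcal M=\R\times M$ and $g=-\alpha^2dt^2+\gamma_t$, with $M=\{t=0\}$. The slice $\Sigma$ is the graph of a smooth function $\sigma$ on $M$. Since $f=0$ near $\Omega$, \eqref{dlef} gives $\sigma\ge0$ near $\Omega$. Condition (C3) also gives $\tau:=\tr K>0$ on $\Omega$.

If one spacelike hypersurface touches another from the past at an interior point, its mean curvature there is at most that of the other. So a zero of $\sigma$ in $\Omega$ would give $\tau\le H_\Sigma\le0$ at that point. Hence $\sigma>0$ on $\Omega$.

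\medskip\noindent\emph{Step 2: a Dirichlet problem and its a priori estimates.}
Consider the compact set
\[
\mathcal C=\{(t,x):x\in\Omega,\ 0\le t\le\sigma(x)\}.
\]
Put $F(t,x)=\tau(x)+bt$. Choose the constant $b>0$ so large that, on a neighborhood of $\mathcal C$, the function $F$ increases along all future causal directions. On a possibly smaller neighborhood we also have $F>0$. For $s\in[0,1]$ we look for a function $u$, smooth on $\Omega$ up to the boundary, with spacelike graph and
\begin{equation}\label{dirichlet}
H[u]=sF(u(x),x),\qquad u|_{\partial\Omega}=0,\qquad0\le u\le\sigma .
\end{equation}
For $s=1$ a solution is $u=0$.

The solutions of \eqref{dirichlet} are uniformly spacelike. This is Bartnik's gradient estimate \cite[Theorem 3.1]{Bartnik84}, and we include his argument for the case at hand. For the rest of this step $\nu$, $k$, $D$ and $\Delta$ denote the normal, second fundamental form, connection and Laplacian of the graph. Let $T=-\alpha\nabla t$ and $v=-g(T,\nu)\ge1$. The tangential part of $T$ is $T-v\nu=-\alpha Du$, so $\alpha|Du|=\sqrt{v^2-1}$.

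In a fixed Riemannian metric on $\mathcal C$, both $\nu$ and the unit tangent vectors of the graph have length $O(v)$. By \eqref{dirichlet}, $H=O(1)$ and $|DH|=O(v)$. Differentiating $v$ and $u$, and using the Codazzi equation $\dv k=dH$, we find
\begin{equation}\label{identities}
Dv=\alpha k(Du,\cdot)+O(v^2),\qquad\Delta v=v|k|^2+O(v^2|k|+v^3),\qquad\Delta u=O(v^2).
\end{equation}
For $\kappa\ge1$ consider a maximum point of $\log v+\kappa u$, and suppose that $v>2$ there. Then $|Du|$ is comparable to $v$. The constants $C$ below do not depend on $s$, $u$ or $\kappa$.

If the point is interior, then $Dv=-\kappa vDu$. Let $\lambda$ be the largest absolute value of an eigenvalue of $k$. The first identity in \eqref{identities} gives $\kappa|Du|\le\lambda+Cv$. Since the trace of $k$ is bounded,
\[
|k|^2\ge\lambda^2+\frac{(\lambda-|H|)^2}{n-1}\ge\Big(1+\frac1n\Big)\lambda^2-C .
\]
Therefore, by Young's inequality,
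\[
0\ge\Delta(\log v+\kappa u)\ge|k|^2-Cv|k|-\kappa^2|Du|^2-C\kappa v^2\ge\frac{\kappa^2}{2n}|Du|^2-C\kappa v^2 .
\]
This is impossible for large $\kappa$.

If the point is on the boundary, then $e=Du/|Du|$ is the inward conormal, because $u\ge0$. The trace of $k$ along $\partial\Omega$ is, up to sign, the inner product of $\nu$ with the mean curvature vector of the fixed submanifold $\partial\Omega$. It is thus $O(v)$, and so is $k(e,e)=H-\tr_{\partial\Omega}k$. Now \eqref{identities} gives $e(v)=O(v^2)$, and
\[
0\ge e(\log v+\kappa u)\ge\kappa|Du|-Cv .
\]
This is again impossible for large $\kappa$.

Hence, for one fixed $\kappa$, we have $v\le2$ at the maximum point, and $v\le2\exp(\kappa\max_\Omega\sigma)$ everywhere. Equation \eqref{dirichlet} is therefore uniformly elliptic on its solutions, which are bounded in $C^1$. The global H\"older gradient estimate \cite[Theorem 13.7]{GT} and Schauder theory bound all their derivatives up to the boundary. Consequently the set $I$ of $s\in[0,1]$ for which \eqref{dirichlet} has a solution is closed.

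\medskip\noindent\emph{Step 3: $0\in I$.}
Suppose that $s_0=\min I$ is positive, and let $u$ be a solution for $s_0$. Its graph has $H>0$, so it cannot touch $\Sigma$ from the past at an interior point. On $\partial\Omega$ we have $u=0<\sigma$. Hence $u<\sigma$ on $\Omega$.

A variation $\dot u$ of the graph has normal component $\varphi=\alpha v\dot u$. At a solution the tangential component does not contribute to the linearization of $H-sF$, which is
\[
\mathcal L\varphi=\Delta\varphi-\big(|k|^2+s\,\nu(F)\big)\varphi .
\]
Since $\nu(F)\ge0$, this operator is invertible with Dirichlet conditions. The implicit function theorem gives, for $s$ near $s_0$, a differentiable family of spacelike graphs $u_s$ through $u$ which satisfy the equation and the boundary condition in \eqref{dirichlet}.

Differentiating in $s$ gives $\mathcal L(\alpha v\,\partial_su_s)=F>0$. The maximum principle then gives $\partial_su_s\le0$. For $s$ slightly less than $s_0$ we conclude that $0\le u\le u_s<\sigma$, so $s\in I$. This contradicts the choice of $s_0$.

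\medskip\noindent\emph{Step 4: the contradiction.}
We have found a maximal graph over $\Omega$, smooth and spacelike up to its boundary $\partial\Omega$. By \eqref{constraints} its scalar curvature is $|k|^2\ge0$.

Let $\eta$ be the outward unit normal of $\partial\Omega$ in $M$, and let $\nu$ again be the future unit normal of $M$. The outward unit conormal of the graph is a positive multiple of $\eta+\eta(u)\alpha\nu$. It therefore equals $\cosh\beta\,\eta+\sinh\beta\,\nu$ for some function $\beta$. The mean curvature of $\partial\Omega$ within the graph is then
\[
h\cosh\beta+(\tr_{\partial\Omega}K)\sinh\beta ,
\]
which is positive by (C2). Pulling the induced metric back to $\Omega$ contradicts (C1).
\end{proof}

By time reversal, a contracting cell forces every slice to have a point where $H<0$. \emph{Vacuum data which contain stable cells of both kinds are therefore stably indefinite.} For $Q$ one can take any compact domain containing the closures of the two cells. The theorems now follow.

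\begin{proof}[Proof of Theorem~\ref{T1}]
Apply (G3) with the data $(\hat\gamma,\hat K)$ of Proposition~\ref{P1}. This gives (i), and the smooth convergence in (ii). By \eqref{conormal}, the derivatives of $\gamma_\epsilon$ up to order $j$ and those of $K_\epsilon$ up to order $j-1$ are bounded near $p$ by $C|x|^{-j}$. This function is locally in $L^q$ when $jq<n$, so dominated convergence gives the rest of (ii).

Equation \eqref{blowup} says that the pull-backs of $(\epsilon^{-2}\gamma_\epsilon,\epsilon^{-1}K_\epsilon)$ by $\hat x\mapsto\epsilon\hat x$ converge to $(\hat\gamma,\hat K)$ on compact sets. For small $\epsilon$ they therefore contain stable cells of both kinds. By scale invariance so does $(\gamma_\epsilon,K_\epsilon)$, which proves (iii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
Part (b) follows from Propositions \ref{P1} and \ref{P2}.

For (c), apply Lemmas \ref{L1} and \ref{L2} to the given closed manifold $Z$, and put $K=\gamma$. Then $(Z,\Omega,0)$ is a stable expanding cell, and Proposition~\ref{P2} applies.

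For (a), recall that every manifold of dimension at least three has a complete metric with $R=-n(n-1)$. This is due to Aubin \cite{Aubin} in the closed case and to Bland and Kalka \cite{BK} in the open case. Use (G1) to create an asymmetric ball $U$, keeping $R$ between two negative constants. Small and large positive constants are then sub- and supersolutions of \eqref{yamabe}. So there is a conformal factor, bounded above and away from zero, which restores $R=-n(n-1)$. The resulting metric $\gamma$ is complete, and the vacuum data $(\gamma,\gamma)$ have $\KID(U)=\{0\}$ by \eqref{kid}. Now apply Theorem~\ref{T1}. Completeness is preserved, since the change has compact support.
\end{proof}

\section{Conclusions}

In space-time dimension five and higher, no assumption on the spatial topology or on the asymptotics guarantees that a Ricci-flat space-time has a CMC Cauchy surface. The obstruction found here is carried by a compact piece of the initial data, fits inside a ball, and survives perturbations. Surgeries other than the connected sum, and their relevance to black strings, were suggested as a further direction in \cite{CIP}. The neck of Lemma~\ref{L2} is of this kind. Because such a neck can be knotted, it can hide a region with a scalar curvature obstruction without changing the manifold.

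Two limitations should be stated. First, we do not settle the case of three space dimensions. Proposition~\ref{P2} and Lemmas \ref{L2} and \ref{L3} remain valid for $n=3$ if $\Omega$ is taken to be $T^3$ minus a ball, and with (G2) they give another proof that the examples of \cite{CIP} on $T^3\#T^3$ exist. But we have no substitute for Lemma~\ref{L1}, and so obtain nothing for $S^3$ or $T^3$. Second, Theorem~\ref{T2}(c) excludes a maximal slice, but it does not assert that some observer lives forever. We expect the region behind the neck to expand indefinitely in suitable examples. Proving this would need information about the evolution which the present argument avoids.

\end{document}
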